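\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\Ad}{\mathbb A}\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathbf G}\newcommand{\jj}{\mathbf j}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\PGL}{\operatorname{PGL}}
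\newcommand{\one}{\mathbf 1}

\title{A short proof that the Bellaterra graphs are Ramanujan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kharlampovich and Vdovina proved that the level graphs of the Bellaterra
automaton are cubic Ramanujan graphs. We give a simpler proof, in which
the three states become reflections of a ternary quadratic form over
$\Q(\sqrt{17})$. The automorphic input is the same as theirs. The rest is
a hand calculation with small matrices, and needs no ideal classes, class
numbers, mass formula or dyadic coding of words.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The Bellaterra automaton acts on the binary words of length $n$ by three
involutions $a,b,c$. Their sum is the adjacency operator of a cubic graph
$G_n$ with $2^n$ vertices. Kharlampovich and Vdovina
\cite[Theorem~2.3]{KV} showed that, at every level,
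\[
 |\lambda|\leq2\sqrt2
 \quad\text{for all eigenvalues on the functions of sum zero.}
\]
This note reproves their theorem in full. Section~\ref{sec:theorem}
contains the definitions and the precise statement.

\subsection{The expansion problem}

Grigorchuk asked whether finite automata can generate expanders or
Ramanujan graphs \cite[Problem~12.3]{Gri05}, and later raised the question
of expansion for the graphs $G_n$ \cite[Problem~10.1]{Gri11}. Malyshev and
Pak bounded the diameter of $G_n$ by $O(n^2)$ and conjectured two-sided
expansion \cite[Theorem~1.1 and Conjecture~1.3]{MP}. Automata that give
Ramanujan graphs of degree $q+1$, for odd prime powers $q$, were found by
Bondarenko, Grigorchuk and Vdovina \cite{BGV}.

The conjecture was settled in \cite{KV} by identifying $G_n$ with the
graph of all ideal classes of an Eichler order. That identification uses
an explicit maximal quaternion order, a nonlinear coding of words by
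dyadic residues, the units and narrow class number of $F=\Q(\sqrt{17})$,
the value $\zeta_F(-1)$, and the Eichler mass formula. The Jacquet--Langlands
correspondence and a theorem of Blasius then give the bound. The theorem
is applied to the Aleshin graphs in \cite{KVb}, and the same arithmetic
is extended to other degrees in \cite{KPV}.

We keep the theorems of Jacquet--Langlands and Blasius and dispense with
the whole identification. No result of \cite{KV} is used in the proof.

\subsection{A guide to the proof}

To bound the eigenvalues of a graph, it is enough to bound those of a
graph that covers it. We construct coverings
\begin{equation}\label{eq:roadmap}
 \TT\longrightarrow\Lambda_n\backslash\TT\longrightarrow G_n,
\end{equation}
where $\TT$ is the cubic Bruhat--Tits tree and $\Lambda_n$ is a principal
congruence subgroup of a definite orthogonal group. There are three steps.
\begin{enumerate}
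\item We represent $a,b,c$ by reflections. Reading one letter conjugates
a matrix and costs at most a factor $4$ of dyadic precision. So a matrix
congruent to $I$ modulo $4^n$ acts trivially on level $n$
(Section~\ref{sec:recursion}).
\item The reflections move a vertex of $\TT$ to its three neighbors, and
they lie in a congruence group whose finite subgroups have order at most
two. These two facts force them to generate that group
(Section~\ref{sec:tree}).
\item An eigenfunction on $G_n$ therefore lifts to a Hecke eigenfunction,
to which the automorphic bound applies (Section~\ref{sec:ramanujan}).
\end{enumerate}

The arithmetic nature of the automaton is the discovery of \cite{KV}. We
take from there the field, the separate roles of its two dyadic primes,
and the idea of writing the six transitions as matrix identities. Up to
sign, our reflections describe conjugation by the three quaternions of
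\cite[Section~4]{KV}. What differs is the choice of coordinates and the
arguments for steps 1 and 2.

Passing from a simply transitive group on a tree to its congruence
quotients is the method of Lubotzky, Phillips and Sarnak \cite{LPS,Lub};
for totally real fields see \cite{Liv,PS}. The view of sections as
conjugations is familiar from \cite{GM,Nek}. Lemma~\ref{lem:cycle} applies
the standard parity test for level transitivity \cite{GNS}, and
Lemma~\ref{lem:torsion} adapts Minkowski's argument on torsion in
congruence groups.

\section{The Bellaterra graphs and the theorem}\label{sec:theorem}

\subsection{The automaton and its level graphs}

Let $V_n=\{0,1\}^n$. The maps $a,b,c$ fix the empty word and satisfy
\begin{equation}\label{eq:recursion}
\begin{array}{lll}
 a(0w)=0b(w),& b(0w)=0c(w),& c(0w)=1a(w),\\
 a(1w)=1c(w),& b(1w)=1b(w),& c(1w)=0a(w).
\end{array}
\end{equation}
By induction on length, each has square equal to the identity and
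commutes with deleting the last letter. Hence the group
\[
 W=\langle a,b,c\mid a^2=b^2=c^2=1\rangle
\]
acts on every $V_n$.

\begin{definition}
The Bellaterra graph $G_n$ has vertex set $V_n$ and adjacency operator
\[
 (M_nf)(w)=f(a(w))+f(b(w))+f(c(w)),\qquad f:V_n\to\C.
\]
\end{definition}

As in \cite{KV}, edges are counted with multiplicity, and a state fixing
$w$ adds one to the diagonal entry at $w$. The matrix $M_n$ is symmetric.
It preserves the constants and the space $\one^\perp$ of functions with
sum zero.

\subsection{The spectral question}

\begin{theorem}[Kharlampovich--Vdovina]\label{thm:main}
Let $n\geq1$. Then $G_n$ is connected, $3$ is a simple eigenvalue of
$M_n$, and
\[
 \Spec\bigl(M_n|_{\one^\perp}\bigr)\subseteq[-2\sqrt2,2\sqrt2].
\]
\end{theorem}

The proof is completed in Section~\ref{sec:ramanujan}. Connectedness and
the extreme values $\pm3$ can be dealt with at once.

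\begin{lemma}\label{lem:cycle}
For $n\geq1$, the element $bc$ permutes $V_n$ in a single cycle.
Consequently $G_n$ is connected, and any $f$ with $M_nf=\pm3f$ is constant.
\end{lemma}

\begin{proof}
On $V_1$, the element $bc$ is a transposition. On $V_{n+1}$, the
permutation $b$ is the disjoint union of copies of $c|_{V_n}$ and
$b|_{V_n}$, while $c$ is a product of $2^n$ transpositions. Thus $bc$ has
the same sign on $V_{n+1}$ as on $V_n$, and it is odd on every level.
If it is a single cycle on $V_n$, then on $V_{n+1}$ it is either one cycle
or two cycles of length $2^n$. The second permutation would be even. This
proves the first assertion by induction.

If $M_nf=3\varepsilon f$ with $\varepsilon=\pm1$, then
\[
 \sum_{s\in\{a,b,c\}}\sum_{w}|f(s(w))-\varepsilon f(w)|^2
 =2\sum_w\overline{f(w)}\,(3f-\varepsilon M_nf)(w)=0.
\]
So $f\circ b=f\circ c=\varepsilon f$. Hence $f$ is invariant under $bc$,
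and is constant.
\end{proof}

\section{The quadratic field and three reflections}\label{sec:reflections}

\subsection{The two primes above two}

Put
\begin{equation}\label{eq:t}
 t=\frac{1+\sqrt{17}}4,\qquad F=\Q(t),\qquad\text{so that}\quad 2t^2=t+2.
\end{equation}
The number $2t$ is a root of $Z^2-Z-4$. By Hensel's lemma this polynomial
has one odd and one even root in $\Z_2$. Thus $F$ has two places above
$2$, each with completion $\Q_2$. At the \emph{active prime} $\pp$ the
number $2t$ is odd. At the \emph{level prime} $\qq$ it is even, and then
$t(2t-1)=2$ shows that
\begin{equation}\label{eq:tmod4}
 t\in2\Z_2^\times,\qquad t\equiv2\pmod4\qquad\text{at }\qq.
\end{equation}
Let $R$ be the ring of elements of $F$ that are integral at every finite
place other than $\pp$. It contains $t$. Congruences between $3\times3$
matrices are always taken in $M_3(\Z_2)$, through the embedding at $\qq$.

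\subsection{The generators}

Give $F^3$, with standard basis $e_1,e_2,e_3$, the symmetric bilinear form
\begin{equation}\label{eq:form}
 \langle e_i,e_i\rangle=2,\qquad \langle e_i,e_j\rangle=t\quad(i\ne j).
\end{equation}
Its Gram matrix has eigenvalues $2-t,\,2-t,\,2+2t$. Both real values of
$t$ lie in $(-1,2)$, so the form is positive definite at both real places.

When $\langle v,v\rangle=2$, the reflection in $v$ is the isometry
$x\mapsto x-\langle x,v\rangle v$. The reflections in $e_1,e_2,e_3$ are
\[
 A=\begin{pmatrix}-1&-t&-t\\0&1&0\\0&0&1\end{pmatrix},\quad
 B=\begin{pmatrix}1&0&0\\-t&-1&-t\\0&0&1\end{pmatrix},\quad
 C=\begin{pmatrix}1&0&0\\0&1&0\\-t&-t&-1\end{pmatrix}.
\]
We also denote them by $S_1,S_2,S_3$. Sending $a,b,c$ to $A,B,C$ defines
a homomorphism $\theta:W\to\GL_3(R)$.

Write $\jj$ for the row vector $(1,1,1)$. By \eqref{eq:tmod4},
$S_i\equiv I+2e_i\jj\pmod4$. The matrices $I+2u\jj$, for column vectors
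$u\in\F_2^3$, form a subgroup $H\simeq\F_2^3$ of $\GL_3(\Z/4\Z)$, in which
multiplication adds the vectors $u$. Therefore
\begin{equation}\label{eq:parity}
 \theta(g)\equiv I+2u\jj\pmod4,
\end{equation}
where the entries of $u$ count the occurrences of $a,b,c$ in $g$ modulo two.

\section{The recursion at the level prime}\label{sec:recursion}

\subsection{Six identities}

Put $e_4=t^{-1}(e_2+e_3)-e_1$. Using \eqref{eq:t}, we find
\[
 \langle e_4,e_1\rangle=0,\qquad
 \langle e_4,e_2\rangle=\langle e_4,e_3\rangle=\frac{2+t}{t}-t=t,\qquad
 \langle e_4,e_4\rangle=\frac{t+t}{t}=2.
\]
The middle equality is what dictates the value of $t$. The triple
$e_2,e_3,e_4$ has the same Gram matrix as $e_1,e_2,e_3$, so we may define
two isometries by
\[
 X_0:(e_1,e_2,e_3)\mapsto(e_2,e_3,e_4),\qquad
 X_1:(e_1,e_2,e_3)\mapsto(-e_3,-e_2,-e_4).
\]

\begin{lemma}\label{lem:six}
The following identities hold:
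\begin{equation}\label{eq:six}
\begin{array}{lll}
 X_0A=BX_0,& X_0B=CX_0,& X_1C=AX_0,\\
 X_1A=CX_1,& X_1B=BX_1,& X_0C=AX_1.
\end{array}
\end{equation}
At $\qq$, the entries of $X_0^{\pm1}$ and $X_1^{\pm1}$ lie in $\frac12\Z_2$.
\end{lemma}

\begin{proof}
An isometry $X$ conjugates the reflection in $v$ to the reflection in
$\pm Xv$. This gives the first two columns of \eqref{eq:six}. Since
$te_4=e_2+e_3-te_1$, both $X_1C$ and $AX_0$ send $(e_1,e_2,e_3)$ to
$(e_2-te_1,\ e_3-te_1,\ e_4)$. Thus $X_1=AX_0C$, which gives the third
column. Finally,
\[
 X_0=\begin{pmatrix}0&0&-1\\1&0&t^{-1}\\0&1&t^{-1}\end{pmatrix},\qquad
 X_0^{-1}=\begin{pmatrix}t^{-1}&1&0\\t^{-1}&0&1\\-1&0&0\end{pmatrix}.
\]
The last assertion follows from \eqref{eq:tmod4} and $X_1=AX_0C$.
\end{proof}

\subsection{Congruences and levels}

\begin{proposition}\label{prop:level}
If $g\in W$ and $\theta(g)\equiv I\pmod{4^n}$, then $g$ acts trivially
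on $V_n$.
\end{proposition}

\begin{proof}
For every $g\in W$ and every letter $x$, there are a letter $y$ and an
element $h\in W$ such that
\begin{equation}\label{eq:section}
 g(xw)=y\,h(w)\ \text{ for all words }w,\qquad
 X_y\,\theta(g)=\theta(h)\,X_x.
\end{equation}
For $g\in\{a,b,c\}$ this is seen by comparing \eqref{eq:recursion} with
\eqref{eq:six}, entry by entry. The property passes to products, so it
holds for all $g$.

We now use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$
and $\theta(g)\equiv I\pmod{4^n}$. By \eqref{eq:parity}, the generator $c$
occurs an even number of times in $g$. Only $c$ changes the first letter
of a word, so $y=x$ in \eqref{eq:section}. By Lemma~\ref{lem:six},
\[
 \theta(h)-I=X_x\bigl(\theta(g)-I\bigr)X_x^{-1}\in4^{n-1}M_3(\Z_2).
\]
Hence $h$ acts trivially on $V_{n-1}$, and $g(xw)=xw$ for all
$w\in V_{n-1}$.
\end{proof}

\section{The cubic tree at the active prime}\label{sec:tree}

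\subsection{The three neighbors}

We recall the Bruhat--Tits tree $\TT$ of $\PGL_2(\Q_2)$
\cite[Chapter~II, \S1]{Ser}. Its vertices are the lattices in $\Q_2^2$ up
to scaling. The neighbors of a vertex $[L]$ are the classes of the three
sublattices of index two in $L$. The group $\PGL_2(\Q_2)$ acts
transitively on the vertices, with compact stabilizers. Let $o=[\Z_2^2]$.

In this subsection we embed $F$ in $\Q_2$ at $\pp$, so that $2t$ is odd.
By Hensel's lemma, $Z^2-2tZ+2$ has an odd root $z$ and an even root $z'$
in $\Z_2$. Put
\[
 E_1=\begin{pmatrix}0&z\\z'&0\end{pmatrix},\qquad
 E_2=\begin{pmatrix}0&z'\\z&0\end{pmatrix},\qquad
 E_3=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]
We have $zz'=2$, $z+z'=2t$, and $z^2+z'^2=4t^2-4=2t$. Hence
\[
 E_i^2=2I,\qquad \tr(E_iE_j)=2t\quad(i\ne j).
\]
So $e_i\mapsto E_i$ is an isometry from $F_\pp^3$ onto the space of
trace-zero $2\times2$ matrices with the form $\frac12\tr(xy)$. Conjugation
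identifies $\PGL_2(\Q_2)$ with the special orthogonal group of that space
\cite[Chapter~4]{Voi}. The orthogonal group of \eqref{eq:form} over
$F_\pp$ is therefore $\{\pm I\}\times\PGL_2(\Q_2)$. We let it act on $\TT$,
with $-I$ acting trivially. Vertex stabilizers are again compact.

\begin{lemma}\label{lem:neighbors}
The vertices $Ao$, $Bo$, $Co$ are the three neighbors of $o$.
\end{lemma}

\begin{proof}
Trace-zero matrices satisfy $xy+yx=\tr(xy)I$. It follows that
\[
 E_ixE_i^{-1}=\tfrac12E_ixE_i=\tfrac12\tr(xE_i)E_i-x=-S_i(x).
\]
Thus $S_io=[E_i\Z_2^2]$. Each $E_i$ is integral with determinant $-2$, so
$E_i\Z_2^2$ has index two in $\Z_2^2$. Modulo two, these sublattices are
spanned by $(1,0)$, $(0,1)$ and $(1,1)$ respectively, so they are distinct.
\end{proof}

\subsection{The reflections generate a congruence group}

Let $\Lambda$ be the group of isometries of \eqref{eq:form} that have
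entries in $R$ and reduce modulo $4$ to an element of $H$. It contains
$\theta(W)$, by \eqref{eq:parity}.

\begin{lemma}\label{lem:torsion}
Every finite subgroup of $\Lambda$ has order at most two.
\end{lemma}

\begin{proof}
It is enough to show that the determinant, which takes the values $\pm1$,
is injective on each finite subgroup. So suppose that $\gamma\in\Lambda$
has determinant $1$ and that $\gamma^\ell=I$ for a prime $\ell$. We show
that $\gamma=I$.

At $\qq$, write $\gamma=I+2Y$ with $Y\equiv u\jj\pmod2$. Since
$1=\det\gamma\equiv1+2\jj u\pmod4$, the scalar $\jj u$ vanishes modulo two.
Hence $Y^2\equiv u(\jj u)\jj\equiv0\pmod2$, and $I+Y$ is invertible. The
matrix $N=I+\gamma+\dots+\gamma^{\ell-1}$ is congruent to $I$ modulo two
if $\ell$ is odd, and equals $2(I+Y)$ if $\ell=2$. In both cases
$\det N\ne0$. Now $(\gamma-I)N=0$ gives $\gamma=I$.
\end{proof}

\begin{proposition}\label{prop:congruence}
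We have $\Lambda=\theta(W)$, and this group acts simply transitively on
the vertices of $\TT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:neighbors}, the neighbors of $\gamma o$ are the vertices
$\gamma S_io$. As $\TT$ is connected, $\theta(W)$ is transitive on its
vertices. Both assertions will follow once we show that the stabilizer
$\Lambda_o$ of $o$ is trivial.

The entries of the matrices in $\Lambda_o$ are bounded at $\pp$ by
compactness, and integral at all other finite places. They are bounded at
both real places because the form is definite. So they lie in a bounded
subset of a lattice in $F\otimes\mathbb R$, and $\Lambda_o$ is finite.
The stabilizer in $\Lambda$ of an unoriented edge at $o$ is then finite too.

Suppose that $\gamma\in\Lambda_o$ and $\gamma\ne I$. By
Lemma~\ref{lem:torsion}, $\gamma$ has order two, so it fixes one of the
three neighbors of $o$, say $S_io$. The edge $\{o,S_io\}$ is then
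preserved by the three distinct elements $I$, $\gamma$ and $S_i$. This
contradicts Lemma~\ref{lem:torsion}.
\end{proof}

\section{The Ramanujan bound}\label{sec:ramanujan}

\subsection{The arithmetic theorem}

The following two published results are also the ones behind
\cite[Theorem~8.1]{KV}. Part (i) is the Jacquet--Langlands correspondence
\cite[\S\S14--16]{JL}, \cite[Theorem~10.5]{Gel}. Part (ii) is the weight-two
case of \cite[Theorem~1]{Bla}.

\begin{theorem}[Automorphic input]\label{thm:input}
Let $F$ be a totally real number field with adele ring $\Ad$, and let $D$
be a quaternion algebra over $F$ that is ramified at every real place.
\begin{enumerate}
\item[(i)] Let $\pi$ be an irreducible automorphic representation of
$(D\otimes_F\Ad)^\times$ that is not one-dimensional and has trivial central
character and trivial archimedean components. Then $\GL_2(\Ad)$ has a
cuspidal automorphic representation $\pi'$, with trivial central character
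and holomorphic of weight two at every real place, such that
$\pi'_v\simeq\pi_v$ at each finite place $v$ where $D$ splits.
\item[(ii)] Every such $\pi'$ is tempered at every finite place.
\end{enumerate}
\end{theorem}

We include the standard translation to the tree. For $n\geq1$, put
\[
 \Lambda_n=\{\gamma\in\Lambda:\gamma\equiv I\pmod{4^n}\}.
\]
These matrices have determinant $\pm1$ and congruent to $1$ modulo $4$.
So $\Lambda_n$ consists of all isometries of determinant $1$ that have
entries in $R$ and are congruent to $I$ modulo $4^n$.

\begin{proposition}\label{prop:hecke}
Let $\varphi$ be a nonzero $\Lambda_n$-invariant function on the vertices
of $\TT$ such that $\sum_{y\sim x}\varphi(y)=\lambda\varphi(x)$ for every
vertex $x$. Then $\lambda=\pm3$ or $\lambda\in[-2\sqrt2,2\sqrt2]$.
\end{proposition}

\begin{proof}
Let $\GG$ be the special orthogonal group of \eqref{eq:form}. As for any
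nondegenerate ternary form, $\GG$ is the multiplicative group of a
quaternion algebra $D$ over $F$ modulo its center
\cite[Chapters~4 and~5]{Voi}. The algebra $D$ is ramified at both real
places, since the form is definite there. It splits at $\pp$, where
$\GG(F_\pp)=\PGL_2(\Q_2)$.

Write $\Ad_f$ for the finite adeles and $\Ad_f^\pp$ for those away from
$\pp$. Let $U\subset\GG(\Ad_f^\pp)$ be the compact open subgroup of
elements that are integral at every place and congruent to $I$ modulo
$4^n$ at $\qq$. Then $\GG(F)\cap U=\Lambda_n$. Put $K=\PGL_2(\Z_2)$ and
consider the finite set
\[
 \mathcal Y=\GG(F)\backslash\GG(\Ad_f)/KU
  =\GG(F)\backslash\bigl(\TT\times\GG(\Ad_f^\pp)/U\bigr),
\]
where $\TT$ stands for the vertex set $\GG(F_\pp)/K$. The Hecke operator
$T_\pp$ sums a function over the three neighbors in the first coordinate.
The image of $\TT\times\{U\}$ in $\mathcal Y$ is $\Lambda_n\backslash\TT$,
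and both this image and its complement are closed under taking neighbors.
Extending $\varphi$ by zero therefore gives an eigenfunction of $T_\pp$ on
$\mathcal Y$ with eigenvalue $\lambda$.

The quotient $\GG(F)\backslash\GG(\Ad)$ is compact. So the space of
functions on $\mathcal Y$ is the direct sum of the $KU$-fixed subspaces of
irreducible automorphic representations $\pi$ of $\GG(\Ad)$ with trivial
archimedean components. Hence $\lambda$ is the eigenvalue of $T_\pp$ on
the $K$-fixed line of $\pi_\pp$ for one such $\pi$.

If $\pi$ is one-dimensional, then $\pi_\pp=\chi\circ\det$ with $\chi$
unramified and $\chi^2=1$, so $\lambda=3\chi(2)=\pm3$. Otherwise $\pi_\pp$
is tempered, by Theorem~\ref{thm:input}. Its Satake parameters
$\beta^{\pm1}$ then have absolute value one, and
$\lambda=\sqrt2\,(\beta+\beta^{-1})\in[-2\sqrt2,2\sqrt2]$.
\end{proof}

\subsection{Proving the graph theorem}

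\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:level} and~\ref{prop:congruence}, the rule
$\theta(g)\cdot w=g(w)$ is a well-defined action of $\Lambda$ on $V_n$,
in which $\Lambda_n$ acts trivially.

Let $M_nf=\lambda f$, and choose $w\in V_n$ with $f(w)\ne0$. Each vertex
of $\TT$ is $\gamma o$ for a unique $\gamma\in\Lambda$, so we may set
\[
 \varphi(\gamma o)=f(\gamma^{-1}\cdot w).
\]
This function is nonzero and $\Lambda_n$-invariant. The neighbors of
$\gamma o$ are the vertices $\gamma S_io$, and
\[
 \sum_{i=1}^3\varphi(\gamma S_io)
 =\sum_{i=1}^3f(S_i\gamma^{-1}\cdot w)
 =(M_nf)(\gamma^{-1}\cdot w)=\lambda\varphi(\gamma o).
\]
By Proposition~\ref{prop:hecke}, either $\lambda\in[-2\sqrt2,2\sqrt2]$ or
$\lambda=\pm3$. In the second case $f$ is constant, by
Lemma~\ref{lem:cycle}, and so $f\notin\one^\perp$. The same lemma shows
that $G_n$ is connected and that the eigenvalue $3$ is simple.
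\end{proof}

In particular, $\|\frac13M_n|_{\one^\perp}\|\leq2\sqrt2/3<1$ for all $n$,
which is the two-sided expansion conjectured in \cite{MP}. The argument
also applies to a larger family of graphs.

\begin{corollary}
Let $\mathcal B_n$ be the permutation group that $a,b,c$ generate on
$V_n$. Every eigenvalue other than $\pm3$ of the Cayley graph of
$\mathcal B_n$ with respect to $a,b,c$ lies in $[-2\sqrt2,2\sqrt2]$.
\end{corollary}

\begin{proof}
The group $\Lambda$ acts on $\mathcal B_n$ by left multiplication, and
$\Lambda_n$ acts trivially. Construct $\varphi$ as above, with
$\mathcal B_n$ in place of $V_n$, and apply Proposition~\ref{prop:hecke}.
\end{proof}

\begin{remark}
The use of Theorem~\ref{thm:input} reflects the content of the statement.
By \cite[Proposition~7.2]{KV} and the Jacquet--Langlands correspondence,
the eigenvalues of $M_n$ on $\one^\perp$ are all the eigenvalues of $T_\pp$
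on Hilbert cusp forms over $F$ of weight $(2,2)$, level $\qq^{n+2}$ and
trivial character. Any proof of Theorem~\ref{thm:main} thus proves the
Ramanujan--Petersson bound at $\pp$ for these forms.
\end{remark}

\begin{thebibliography}{KPV26}
\small

\bibitem[Bla06]{Bla}
Don Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture},
in \emph{Noncommutative Geometry and Number Theory}, Aspects of
Mathematics E37, Vieweg, 2006, pp.~35--56.

\bibitem[BGV26]{BGV}
Ievgen Bondarenko, Rostislav Grigorchuk, and Alina Vdovina,
\emph{Ramanujan subshifts}, 2026, arXiv:2602.22356.

\bibitem[Gel75]{Gel}
Stephen Gelbart, \emph{Automorphic Forms on Adele Groups},
Annals of Mathematics Studies 83, Princeton University Press, 1975.

\bibitem[GM05]{GM}
Yair Glasner and Shahar Mozes, \emph{Automata and square complexes},
Geometriae Dedicata \textbf{111} (2005), 43--64.

\bibitem[Gri05]{Gri05}
Rostislav Grigorchuk, \emph{Solved and unsolved problems around one group},
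in \emph{Infinite Groups: Geometric, Combinatorial and Dynamical Aspects},
Progress in Mathematics 248, Birkh\"auser, 2005, pp.~117--218.

\bibitem[Gri11]{Gri11}
Rostislav Grigorchuk, \emph{Some topics in the dynamics of group actions
on rooted trees}, Proc. Steklov Inst. Math. \textbf{273} (2011), 64--175.

\bibitem[GNS00]{GNS}
R.~I. Grigorchuk, V.~V. Nekrashevich, and V.~I. Sushchanskii,
\emph{Automata, dynamical systems, and groups},
Proc. Steklov Inst. Math. \textbf{231} (2000), 128--203.

\bibitem[JL70]{JL}
Herv\'e Jacquet and Robert Langlands, \emph{Automorphic Forms on $\GL(2)$},
Lecture Notes in Mathematics 114, Springer, 1970.

\bibitem[KPV26]{KPV}
Olga Kharlampovich, Igor Pak, and Alina Vdovina,
\emph{Strongly explicit Ramanujan $2$-lift towers via Hilbert modular
forms}, 2026, arXiv:2610.39485.

\bibitem[KV26a]{KV}
Olga Kharlampovich and Alina Vdovina,
\emph{The Bellaterra graphs are Ramanujan}, 2026, arXiv:2610.25324.

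\bibitem[KV26b]{KVb}
Olga Kharlampovich and Alina Vdovina,
\emph{Aleshin graphs are expanders}, 2026, arXiv:2610.30662.

\bibitem[Liv01]{Liv}
Ron Livn\'e, \emph{Communication networks and Hilbert modular forms},
in \emph{Applications of Algebraic Geometry to Coding Theory, Physics and
Computation}, Kluwer, 2001, pp.~255--270.

\bibitem[LPS88]{LPS}
Alexander Lubotzky, Ralph Phillips, and Peter Sarnak,
\emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem[Lub94]{Lub}
Alexander Lubotzky, \emph{Discrete Groups, Expanding Graphs and Invariant
Measures}, Progress in Mathematics 125, Birkh\"auser, 1994.

\bibitem[MP17]{MP}
Anton Malyshev and Igor Pak, \emph{Lifts, derandomization, and diameters
of Schreier graphs of Mealy automata}, Combinatorica \textbf{37} (2017),
733--765.

\bibitem[Nek05]{Nek}
Volodymyr Nekrashevych, \emph{Self-Similar Groups}, Mathematical Surveys
and Monographs 117, American Mathematical Society, 2005.

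\bibitem[PS18]{PS}
Ori Parzanchevski and Peter Sarnak, \emph{Super-Golden-Gates for $PU(2)$},
Advances in Mathematics \textbf{327} (2018), 869--901.

\bibitem[Ser80]{Ser}
Jean-Pierre Serre, \emph{Trees}, Springer, 1980.

\bibitem[Voi21]{Voi}
John Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288,
Springer, 2021.

\end{thebibliography}
\end{document}
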